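\documentclass[12pt, letterpaper]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Good reduction of bielliptic surfaces in residue characteristics two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bielliptic surface is a free quotient of an abelian surface, its canonical cover, by a cyclic group of order $n=2,3,4$ or $6$. In residue characteristic $p\ge 5$, it has potentially good reduction exactly when its canonical cover does. In this article, we determine the bielliptic surfaces with potentially good reduction for all $p$. The same criterion turns out to hold for $p=3$. For $p=2$, it fails in four of the seven families. The missing condition is an inequality for the $j$-invariant of the Albanese fiber if $n=2$, and the condition that a certain isogeny or its dual has \'etale reduction if $n=4$. The smooth models are built from non-minimal Weierstrass equations, on which an automorphism of order $p$ degenerates to an infinitesimal automorphism.
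\end{abstract}

\tableofcontents

\section{Introduction}
We study good reduction of bielliptic surfaces. Let $k$ be an algebraically closed field of characteristic $p>0$, and let $K$ be a finite extension of $W(k)[1/p]$, with valuation normalized by $v(p)=1$. A variety over $K$ has \emph{potentially good reduction} if it has a smooth proper model after a finite extension of $K$. For abelian varieties, this is decided by the N\'eron--Ogg--Shafarevich criterion \cite{ST}. For K3 surfaces, see \cite{LM}.

Let $X$ be a bielliptic surface over $K$. After a finite extension, its Albanese morphism $X\to B$ is a fiber bundle whose base $B$ and fiber $F$ are elliptic curves. The canonical bundle has order $n\in\{2,3,4,6\}$ and is trivialized by a cyclic isogeny $\widetilde B\to B$ of degree $n$. The canonical cover $A=X\times_B\widetilde B$ is an abelian surface isogenous to $B\times F$. Takamatsu \cite{Tak} studied the reduction of $X$ under the assumption $p\ne 2,3$. In that range $\widetilde B\to B$ remains \'etale modulo $p$, so that $X$ has potentially good reduction if and only if $A$ has.

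Which bielliptic surfaces have potentially good reduction when $p=2$ or $3$? The argument above breaks down, because the covering group of $A\to X$ can acquire fixed points on the reduction of $A$. Moreover, the reduction of $X$ can be one of the quasi-bielliptic surfaces of Bombieri and Mumford \cite{BM3}, which are covered by cuspidal rational curves. The earlier work on these primes that we know of starts from the special fiber. Lang \cite{Lan} and Partsch \cite{Par} studied liftings and deformations of surfaces with smooth Albanese fibers, and Schr\"oer \cite{Sch} showed that certain quasi-bielliptic surfaces do not lift to $W(k)$.

To state the answer, suppose that $B$ has potentially good reduction. After a finite extension, a N\'eron differential of $B$ pulls back to $a$ times a N\'eron differential of $\widetilde B$. We put
$$\delta=\delta(X):=v(a)\in[0,v(n)].$$
This is the degree, in the sense of \cite{Far}, of the kernel of the isogeny of smooth models.

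\begin{theorem}\label{main}
A bielliptic surface $X$ over $K$ has potentially good reduction if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] The curves $B$ and $F$ have potentially good reduction.
\item[(ii)] If $p=2$ and $n=2$, then $v(j(F))\ge 8\delta$.
\item[(iii)] If $p=2$ and $n=4$, then $\delta=0$ or $\delta=2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $p\ge3$, or if $n\in\{3,6\}$, then $X$ has potentially good reduction if and only if inertia acts on $H^1(A_{\overline K},\mathbb{Q}_\ell)$, $\ell\ne p$, through a finite group. If $p=2$, this criterion fails in each of the four families with $n\in\{2,4\}$.
\end{corollary}

The main cases are Theorems \ref{orderp} and \ref{orderfour}, and the two statements above are deduced from them at the end of Section 4. For $p=2,3$ they appear to be new. We do not determine the smallest extension of $K$ over which good reduction is attained.

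The smooth models are obtained by giving up the good model of $F$. We use instead a non-minimal Weierstrass model, whose special fiber is cuspidal. On the resulting model of $A$, the covering transformation is congruent to the identity, and its leading term is a vector field. Leading terms of this kind are familiar from automorphisms of $p$-adic discs \cite{GM}. We adjust the model until the vector field has no zeros and has a sufficiently large pole at infinity, which forces the quotient to be smooth. When (ii) fails, the same computation produces a $2$-form with logarithmic poles that rules out every smooth model. Section 3 carries this out. Section 4 treats $n=4$ by a separate argument with the Picard scheme.

\section{Preliminaries}
Let $R$ be the valuation ring of $K$ and $\pi$ a uniformizer. We replace $K$ by a finite extension whenever it is convenient.

We first recall the classification in characteristic $0$ \cite{BM2}. We have $X=(E\times F)/G$, where $E$ and $F$ are elliptic curves and the finite subgroup $G\subset E(K)$ acts on $E$ by translations and on $F$ faithfully. Moreover, $G=G_0\times\langle\sigma\rangle$, where $G_0$ acts on $F$ by translations and
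\begin{equation}\label{sigma}
\sigma(x,y)=(x+T,\ \zeta y+u).
\end{equation}
Here $T$ is a point of order $n$, and $\zeta$ is a group automorphism of $F$ of order $n$. Since $\zeta-1$ is surjective, \emph{the point $u$ can be prescribed arbitrarily} by moving the origin of $F$. The seven families are given by
$$(n,|G_0|)=(2,1),\ (2,2),\ (3,1),\ (3,3),\ (4,1),\ (4,2),\ (6,1).$$
In this notation, $B=E/G$, $\widetilde B=E/G_0$ and $A=(E\times F)/G_0$.

If $X$ has good reduction, then so does $B$ by \cite{ST}, since the two have the same $H^1$. We therefore assume from now on that $E$, $\widetilde B$ and $B$ have smooth proper models $\cE$, $\widetilde\cB$ and $\cB$. Let $z$ be a parameter of the formal group of $\cE$, and let $G^0\subset G$ be the $p$-subgroup of points that reduce to the origin. On formal groups, an isogeny is a unit times $\prod(z-z(Q))$, where $Q$ runs over its kernel. Hence
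\begin{equation}\label{delta}
\delta=\sum_{Q\in G^0\setminus G_0}v(z(Q)).
\end{equation}

Next, we recall from \cite{BM2,BM3} that a smooth projective surface $X_0$ over $k$ with $K_{X_0}\equiv0$ and $b_2=2$ has the form $(E_0\times C)/\Gamma$. Here $E_0$ is an elliptic curve, $C$ is an elliptic curve or the cuspidal cubic, and $\Gamma\subset E_0$ is a finite subgroup scheme acting faithfully on $C$. There are two fibrations
$$f_0:X_0\to E_0/\Gamma,\qquad g_0:X_0\to C/\Gamma\simeq\mathbb{P}^1.$$
The first is the Albanese morphism and has fibers $C$. The reduced fibers of the second are the $E_0$-orbits, and the general one is $E_0$. The classes $[C]$ and $[E_0]$ span both the nef cone and the cone of curves, and $[C]\cdot[E_0]=|\Gamma|$.

We need five lemmas.

\begin{lemma}\label{etale}
\emph{(a)} A smooth proper model $\cX$ of $X$ is projective, and its special fiber is of the kind just described. The Albanese morphism and all automorphisms of $X$ extend to $\cX$.

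\emph{(b)} The surface $X$ has potentially good reduction if and only if $X'=(E\times F)/G^0$ has.
\end{lemma}
\begin{proof}
(a) The bundle $\omega_{\cX/R}^{\otimes n}$ is trivial, and Betti numbers are constant. This identifies the special fiber. An ample line bundle on $X$ extends to $\cX$. On the special fiber it has positive square and an effective multiple, so it is ample by the description of the cones. As the special fiber is not ruled, automorphisms extend by the theorem of Matsusaka and Mumford \cite{MM}. The morphism $\cX\to\cB$ exists by the N\'eron property.

(b) The isogeny $B'=E/G^0\to B$ extends to an \'etale $G/G^0$-cover $\cB'\to\cB$. If $\cX$ is a smooth proper model of $X$, then $\cX\times_\cB\cB'$ is one of $X'$. Conversely, let $\cX'$ be a smooth projective model of $X'$, which we take to be an abelian scheme if $X'$ is abelian. The action of $G/G^0$ extends to $\cX'$, by (a) or by the N\'eron property. It is free because it is free on $\cB'$. Hence the quotient is a smooth model of $X$.
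\end{proof}

Let $\cV$ be a smooth $R$-scheme and $\sigma$ an $R$-automorphism congruent to the identity modulo $c$, where $0\ne c\in\pi R$. Then $(\sigma^*-1)/c$ reduces to a vector field $\theta$ on $\cV_k$. We call it the \emph{leading term} of $\sigma$. The next lemma is a special case of a result of Kir\'aly and L\"utkebohmert \cite{KL}.

\begin{lemma}\label{quot}
Suppose that $\cV$ is quasi-projective, that $\sigma$ has order $p$, and that $\theta$ has no zeros. Then $\cV/\langle\sigma\rangle$ is smooth along its special fiber. This fiber is the quotient $\cV_k/\theta$, and $\cV_k\to\cV_k/\theta$ has degree $p$.
\end{lemma}
\begin{proof}
Let $S$ be the local ring of $\cV$ at a point of $\cV_k$, and choose $y\in S$ such that $\theta y$ is a unit. For $0<l<p$, the element $(\sigma^ly-y)/c$ is a unit. Given $b_0\in S$, the divided differences
$$b_l=(\sigma b_{l-1}-b_{l-1})/(\sigma^ly-y)\qquad(0<l<p)$$
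therefore lie in $S$. By Newton's formula, the polynomial of degree $<p$ which takes the value $\sigma^jb_0$ at $\sigma^jy$ for all $j$ has coefficients in $S$. By uniqueness, they lie in $S^\sigma$. Thus $S$ is free over $S^\sigma$ with basis $1,y,\dots,y^{p-1}$. It follows that $S^\sigma/\pi$ is a regular subring of $S/\pi$ of degree $p$. It is killed by $\theta$, so it is the kernel of $\theta$.
\end{proof}

\begin{lemma}\label{good}
Let $\cW$ be a normal projective model of $F$ to which the action of $G$ extends. Let $\cX$ be the quotient of $\cE\times\cW$ by the abstract group $G$. If $\cX_k$ is irreducible, generically reduced and not birationally ruled, then $\cX$ is smooth over $R$.
\end{lemma}
\begin{proof}
Since $\cX$ is normal, $\cX_k$ has no embedded points and is integral. The group $\cE$ acts on $\cX$, and the morphism $f:\cX\to\cB$ is equivariant. If $\cC$ is the fiber over the zero section, then $\cX\times_\cB\cE\simeq\cE\times\cC$. Hence $\cC$ is flat over $R$, and $\chi(\cO_{\cC_k})=\chi(\cO_F)=0$.

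Let $\nu:Z\to\cX_k$ be the normalization. The connected smooth group $\cE_k$ acts on $Z$ without fixed points. So $Z$ has no isolated singularities and is smooth. The sheaf $\mathcal{Q}=\nu_*\cO_Z/\cO_{\cX_k}$ is supported on finitely many orbits, which are finite over $\cB_k$. By equivariance, $f_*\mathcal{Q}$ is locally free, say of rank $r$. The fiber $Z_0$ of $Z\to\cB_k$ therefore has $\chi(\cO_{Z_0})=r$, and adjunction gives $K_Z\cdot Z_0=-2r$. As $Z$ is not ruled and $Z_0$ is nef, we have $K_Z\cdot Z_0\ge0$. Thus $r=0$ and $\cX_k=Z$.
\end{proof}

We say that a rational $2$-form on $X$ is \emph{vertical} if its divisor is contained in fibers of $X\to B$. For example, let $\omega\ne0$ be an invariant $2$-form on $A$. By Kummer theory, there is a rational function $g\ne0$ on $\widetilde B$ such that $g\omega$ is $\sigma$-invariant. Then $g\omega$ descends to a vertical form. We always scale $g$ so that it is a unit at the generic point of $\widetilde\cB_k$.

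The following obstruction is modeled on the weight functions of \cite{MN}.

\begin{lemma}\label{bad}
Let $\cU\to\cB$ be a morphism extending $X\to B$, where $\cU$ is smooth over $R$ but not necessarily proper. Suppose that $\cU_k$ is birational to $E_0\times\mathbb{P}^1$ over $\cB_k$, where $E_0$ is a curve dominating $\cB_k$. Suppose also that some vertical form $\eta$ reduces on $\cU_k$ to $\alpha\wedge ds/s$, where $\alpha\ne0$ is a rational $1$-form on $E_0$ and $s$ is a coordinate on $\mathbb{P}^1$. Then $X$ does not have potentially good reduction.
\end{lemma}
\begin{proof}
The hypotheses are stable under finite extensions of $K$, so assume that $X$ has a smooth proper model $\cX$. The surface $\cX_k$ is not ruled. Hence the valuation of $K(X)$ defined by $\cU_k$ is exceptional over $\cX$. Its center lies over the generic point of $\cB_k$, so it has codimension two. By \cite[Proposition 3]{Abh}, the valuation is the order valuation of a two-dimensional regular local ring $S$, obtained from the local ring of the center by finitely many quadratic transformations.

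Since $\pi$ has order one, there is a regular system of parameters $\pi,x$ of $S$. Then $S/\pi$ is regular, so $S$ is essentially smooth over $R$. Let $y\in S$ lift a separating variable of the residue field $\Lambda$ of $S$ over $k$. The form $dx\wedge dy$ generates $\Omega^2_{S/R}$. The ring $S[1/\pi]$ is a localization of the generic fiber of $X\to B$, on which $\eta$ has neither zeros nor poles. Hence $\eta=\pi^a\epsilon\,dx\wedge dy$ with $\epsilon\in S^\times$.

Put $t=x/\pi$. Then $k(\cU_k)=\Lambda(t)$, and the reduction of $\eta$ is $\overline\epsilon\,dt\wedge dy$ with $\overline\epsilon\in\Lambda^\times$. It has a double pole at $t=\infty$. This place is trivial on $k(\cB_k)$, hence on $k(E_0)$. But $\alpha\wedge ds/s$ has at most a simple pole at each place of $k(E_0)(s)$ over $k(E_0)$, a contradiction.
\end{proof}

\begin{lemma}\label{tate}
If $X$ has potentially good reduction, then so does $F$.
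\end{lemma}
\begin{proof}
Suppose that $v(j(F))<0$. Then $n=2$. After a finite extension, the N\'eron model of $A$ is semi-abelian of toric rank one, and its component group is cyclic of order at least $3$. Let $\iota$ be the automorphism of $A$ induced by $(1,-1)$. As $1+\iota$ factors through $E$, the automorphism $\iota$ acts as $-1$ on the component group. Hence $\sigma$ moves some component $Z$ of the special fiber.

Let $\cU$ be the quotient of the open subscheme $A\cup Z\cup\sigma Z$ by the free action of $\sigma$. Then $\cU_k\simeq Z$ is a $\Gm$-torsor over an elliptic curve dominating $\cB_k$. If $\omega$ is a N\'eron $2$-form, then $g\omega$ reduces to a form $\alpha\wedge ds/s$, and Lemma \ref{bad} applies.
\end{proof}

\section{Case I: Canonical bundle of order $p$}
Throughout this section, $n=p\in\{2,3\}$, $G=G^0$, and $F$ has good reduction. In particular $0<\delta\le1$. We construct a one-parameter family of models of $A$ and compute the leading term of $\sigma$ on each of them.

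Choose Weierstrass equations of $E$ and $F$ with good reduction, and let $z$ and $z'$ be the standard parameters of the formal groups. Let $a_i$ be the coefficients for $F$. If $p=3$, we take both equations of the form $y^2=(\text{cubic in }x)$, so that $z$ and $z'$ are odd functions. If $p=2$, we put
$$h:=\min\{v(a_1),\,2/3\}=\tfrac1{12}\min\{v(j(F)),\,8\}.$$
The equality follows from $c_4\equiv a_1^4\bmod 8$. Condition (ii) of Theorem \ref{main} thus reads $3h/2\ge\delta$.

Let $\rho>0$ be rational, and choose $r\in R$ with $v(r)=\rho$. Let $\cW_\rho$ be the Weierstrass model of $F$ with coefficients $r^ia_i$. It is normal, and its special fiber is cuspidal. Its smooth locus $\cF_\rho$ is a group scheme which acts on $\cW_\rho$ \cite[II, 2.7]{DR}. The special fiber of $\cF_\rho$ is $\Ga$, with coordinate $Y=z'/r$. The automorphism $\zeta$ extends to $\cW_\rho$, and $\zeta-1$ is given on $\cF_\rho$ by the series
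$$W(Y)=r^{-1}[\zeta-1](rY).$$
Let $w$ be the least valuation of a coefficient of $W$. Let $\overline W\in k[Y]$ be the reduction of $W$ after division by an element of valuation $w$.

If $p=3$, then $[\zeta-1](z')$ is odd, its linear coefficient has valuation $1/2$, and its cubic coefficient is a unit. If $p=2$, then $\zeta-1=-2$ and
$$[2](z')=2z'-a_1z'^2-2a_2z'^3+(a_1a_2-7a_3)z'^4+\cdots,$$
where $a_3$ is a unit if $h>0$. This gives the following table.
\begin{equation}\label{table}
\begin{array}{c|c|c|l}
p&\rho&w&\overline W\\ \hline
3&0<\rho\le1/4&2\rho&\text{degree }3\\
2&0<\rho\le h/2&3\rho&\text{degree }4,\text{ a monomial if }\rho<h/2\\
2&h/2<\rho<1-h&h+\rho&\text{a monomial of degree }2
\end{array}
\end{equation}
In the first two rows, $\deg\overline W=2p/(p-1)$.

Suppose that $G_0\ne0$. Then $G=E[p]$, and a generator of $G_0$ acts by translation by a point $(P,P')$ with $(\zeta-1)P'=0$. We put
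$$e=v(z(P))>0,\qquad e'=v(z'(P')),$$
with the convention that $e'=0$ if $P'$ does not reduce to the origin. The Newton polygons of the series above (cf.\ \cite{Kat}) show that $e'=1/4$ if $p=3$, and that $e'\in\{h/2,\,1-h\}$ if $p=2$. We also put
$$\varepsilon=e'-\rho,\qquad\gamma=e-\varepsilon,\qquad d_j=v(z(T-jP)),\qquad d=\max_jd_j>0,$$
where $j\in\mathbb{Z}/p$. By \eqref{delta}, $\sum_jd_j=\delta/(p-1)$. If $p=2$, then the least of $e,d_0,d_1$ is attained at least twice, so
\begin{equation}\label{d}
d=\max\{\delta/2,\ \delta-e\}.
\end{equation}

Let $\cD$ be the closure of $G_0$ in $\cE\times\cF_\rho$, and let
$$\cA=(\cE\times\cF_\rho)/\cD.$$
This is a smooth quasi-projective group scheme with generic fiber $A$; see \cite{Ana} and \cite[6.4]{BLR}. We write $\zeta$ also for the automorphism of $\cA$ induced by $(1,\zeta)$. For $u\in\cF_\rho(R)$, let $\tau\in\cA(R)$ be the image of $(T,u)$. Then \eqref{sigma} extends to $\cA$ as
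\begin{equation}\label{disp}
\sigma(a)=a+\bigl(\tau+(\zeta-1)a\bigr).
\end{equation}

The \emph{depth} of a point of $\cA(R)$ is the largest $v(c)$ such that the point is zero modulo $c$. Let $\lambda$ be the largest depth of $\tau$ as $u$ varies, with finite extensions of $K$ allowed. Let $\kappa$ be the largest $v(c)$ such that $\zeta$ is the identity modulo $c$. Fix $c$ with $v(c)=\kappa$, and let $\Phi$ be the leading term of $\zeta$.

\begin{lemma}\label{compute}
Suppose that $G_0=0$ or $\rho\le e'$.

\emph{(a)} If $G_0=0$ or $\gamma\le0$, then
$$\kappa=w,\qquad\lambda=\delta/(p-1).$$
The special fiber $\Ga$ of $\cF_\rho$ embeds in $\cA_k$, and the quotient is an elliptic curve. This extension splits if $G_0=0$ or $\gamma<0$. The field $\Phi$ is $\cE_k$-invariant and restricts along $\Ga$ to $\overline W\partial_Y$, up to a nonzero constant.

\emph{(b)} If $G_0\ne0$ and $\gamma>0$, then
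$$\kappa=w+\min\{\gamma,\ (p-1)w,\ (p-1)\varepsilon\},\qquad\lambda=\max\Bigl\{\frac{\delta}{p-1}-p\gamma,\ d\Bigr\}.$$
Put $\beta=z(P)/Y(P')$ and $N(Y)=\prod_j(Y-Y(jP'))$. Then $\cA_k=\cE_k\times\Ga$, where the coordinate $t$ on $\Ga$ is the reduction of $N(Y)$. The field $\Phi$ is the reduction of
$$c^{-1}\bigl(-\beta W\,\xi+N(W)\,\partial_t\bigr),$$
where $\xi$ is the invariant vector field on $\cE_k$ dual to $dz$ at the origin.
\end{lemma}
\begin{proof}
The case $G_0=0$ follows at once from \eqref{delta}. Suppose that $G_0\ne0$. We have $v(\beta)=\gamma$. Also $z(jP)=\beta Y(jP')$ for all $j$, because the parameters are odd if $p=3$. The preimage of the zero section of $\cA$ is $\cD$. Hence the depth of the image of a point is the least valuation of two equations of $\cD$ at that point. For points that reduce to the origin, the leading coefficients of these two values are the coordinates of the corresponding tangent vector in a fixed basis of $\operatorname{Lie}\cA_k$. The endomorphism $\zeta-1$ sends the point with second coordinate $Y$ to $(z,Y)=(0,W(Y))$.

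(a) The subscheme $\cD$ has the equations
$$Y-\beta^{-1}z,\qquad\prod_j(z-z(jP)).$$
Thus $\cD$ meets $0\times\cF_\rho$ trivially, which gives $\kappa$ and $\Phi$. If $\gamma<0$, then $\cD_k\subset\cE_k\times0$, which gives the splitting. At $(T,u)$, the second equation has valuation $\sum d_j$. The first vanishes if $Y(u)=\beta^{-1}z(T)$. This gives $\lambda$.

(b) Now $\cD$ has the equations $z-\beta Y$ and $N(Y)$, which reduce to $z$ and $t$. This describes $\cA_k$. Evaluating at $(0,W)$ gives $\Phi$. It also gives $\kappa$, because $W(0)=0$ implies that the least valuation of a coefficient of $W-Y(jP')$ is $\min\{w,\varepsilon\}$ for $j\ne0$.

To find $\lambda$, put $U=Y(u)$ and $x=z(T)-\beta U$. The depth of $\tau$ is $\min\{v(x),v(N(U))\}$, and
$$\beta^pN(U)=\prod_j\bigl(z(T)-z(jP)-x\bigr),\qquad v(z(T)-z(jP))=d_j.$$
So either $v(x)\le d$, or $v(N(U))=\delta/(p-1)-p\gamma$. This proves the upper bound. The choice $U=Y(jP')$ gives depth $d_j$. If $\delta/(p-1)-p\gamma>0$, then $U=z(T)/\beta$ is integral because $N$ is monic, and it gives depth $\delta/(p-1)-p\gamma$.
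\end{proof}

We can now settle this case.

\begin{theorem}\label{orderp}
Under the assumptions of this section, $X$ has potentially good reduction if and only if $p=3$, or $p=2$ and $3h/2\ge\delta$.
\end{theorem}
\begin{proof}
\emph{Step 1: choice of the model when the condition holds.}
Put $\rho_1=1/4$ if $p=3$ and $\rho_1=h/2$ if $p=2$. If $G_0\ne0$, then $\rho_1\le e'$. By Lemma \ref{compute}, $\kappa$ and $\lambda$ are continuous piecewise linear functions of $\rho\in(0,\rho_1]$ with rational coefficients. As $\rho\to0$, the number $\kappa$ tends to $0$, while $\lambda$ stays bounded away from $0$. At $\rho=\rho_1$ we have
$$\kappa\ge w\ge\delta/(p-1)\ge\lambda.$$
Hence there is a rational $\rho\in(0,\rho_1]$ with $\kappa=\lambda$. Fix such a $\rho$, and choose $u$ so that $\tau$ has depth $\lambda$.

We claim that, in case (b) of Lemma \ref{compute}, the minimum in the formula for $\kappa$ is attained by $\gamma$ or by $(p-1)w$. Otherwise $\varepsilon<w$ and $(p-1)\varepsilon<\gamma$. If $p=3$, this gives
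$$\kappa=2\rho+2\varepsilon=1/2>\delta/2\ge\lambda,$$
because $\delta=1-2e$. If $p=2$, it gives $\kappa=e'+2\rho$, $\rho>e'/4$ and $\varepsilon<e/2<\gamma$. Since $3e'\ge3h/2\ge\delta$, we obtain
$$\kappa>3e'/2\ge\delta/2,\qquad\kappa>3e'-e\ge\delta-e>\delta-2\gamma.$$
By \eqref{d}, we again have $\kappa>\lambda$. This contradiction proves the claim.

\emph{Step 2: smoothness of the quotient.}
By \eqref{disp}, $\sigma$ is the identity modulo $c$. Its leading term is $\theta=\overline\tau+\Phi$, where $\overline\tau$ is a translation-invariant vector field. If $\theta$ vanished at the reduction of a point $a$, then $\tau+(\zeta-1)a$ would have depth greater than $\lambda$. This point is the image of $(T,u')$ for another point $u'$ of $\cF_\rho$, contrary to the definition of $\lambda$. Hence $\theta$ has no zeros.

The group $\cA_k$ is an extension of an elliptic curve by $\Ga$. Let $S$ be the associated $\mathbb{P}^1$-bundle and $L=S\setminus\cA_k$ its section at infinity. The group $\cA_k$ acts on $S$, so $\overline\tau$ is regular on $S$. We have $K_S=-2L$ and $L^2=0$.

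Let $m$ be the order of the pole of $\theta$ along $L$. In case (a) of Lemma \ref{compute}, we have $m=\deg\overline W-2$. In case (b), the claim shows that the coefficient of $\xi$ in $\Phi$ has degree $\deg\overline W/p$ in $t$, or that the coefficient of $\partial_t$ has degree $\deg\overline W$ in $t$. Since
$$\deg\overline W-2=\frac{\deg\overline W}{p}=\frac2{p-1},$$
we have $(p-1)m\ge2$ in all cases.

By Lemma \ref{quot}, the quotient map $q:S\to Z=S/\theta$ has degree $p$. The field $\theta$ is $\cE_k$-invariant, so it has no isolated singularities. By \cite{RS}, the surface $Z$ is smooth and $K_S=q^*K_Z+(p-1)\operatorname{div}\theta$. As $\operatorname{div}\theta=-mL$, we get
$$q^*K_Z=\bigl((p-1)m-2\bigr)L.$$
Thus $K_Z$ is nef and $Z$ is not ruled.

The group $G$ acts on $\cW_\rho$, because $u$ and $P'$ are sections of $\cF_\rho$. By normality, $\cA/\langle\sigma\rangle$ equals $(\cE\times\cF_\rho)/G$. This is an open subscheme of $\cX=(\cE\times\cW_\rho)/G$ which is dense in the special fiber. By Lemma \ref{quot}, $\cX_k$ is generically smooth and birational to $Z$. Lemma \ref{good} now shows that $\cX$ is smooth.

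\emph{Step 3: choice of the model when the condition fails.}
Suppose that $p=2$ and $3h/2<\delta$. We claim that $\rho$ and $u$ can be chosen so that
\begin{equation}\label{flat}
\kappa<1,\qquad\kappa<\operatorname{depth}\tau,\qquad\cA_k=E_0\times\Ga,\qquad\Phi=t^2\partial_t,
\end{equation}
after multiplying $c$ by a unit. Here $E_0$ is an elliptic curve and $t$ is a coordinate on $\Ga$. There are three cases.

If $G_0=0$ or $e'=1-h$, take $\rho$ slightly larger than $h/2$, so that $h+\rho<\delta$. If $G_0\ne0$, then $e=1-\delta$ and $\gamma=h+\rho-\delta<0$. Lemma \ref{compute}(a) and the last row of \eqref{table} give \eqref{flat}, with $\kappa=h+\rho$ and $\lambda=\delta$.

If $e'=h/2>0$, take $\rho<e'$ slightly larger than $\max\{e'/4,\,e'-e/2\}$. Then $0<\varepsilon<\min\{w,\gamma\}$. So $\kappa=e'+2\rho$ is slightly larger than $\max\{3e'/2,\,3e'-e\}$. Since $3e'<\delta$, we have $\kappa<d\le\lambda\le\delta$ by \eqref{d}. In Lemma \ref{compute}(b), the coefficient of $\xi$ vanishes, $t=Y^2$, and $N(W)/c$ reduces to a nonzero multiple of $Y^4$. This gives \eqref{flat}.

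If $e'=h=0$, then $\cD$ is \'etale with trivial special fiber. Hence $\cE\times\cF_\rho\to\cA$ is an isomorphism modulo every power of $\pi$. Take $u=0$ and $0<\rho<v(z(T))$. The last row of \eqref{table} gives \eqref{flat}, with $\kappa=\rho$.

\emph{Step 4: the obstruction.}
By \eqref{flat}, the leading term of $\sigma$ is $t^2\partial_t$. Remove the curve $t=0$ from the special fiber of $\cA$, and let $\cU$ be the quotient by $\sigma$. By Lemma \ref{quot}, $\cU$ is smooth and $\cU_k=E_0\times\Gm$, with coordinate $t^2$ on $\Gm$.

We work at the generic point of $\cA_k$. Choose a $\sigma$-invariant lift $x$ of a separating variable on $E_0$, and a lift of $t$, again denoted by $t$. Write $\sigma t=t+ct_1$, so that $t_1\equiv t^2\bmod\pi$. Put $s=t\cdot\sigma t$. In the coordinates $x,t$, we have
$$dx\wedge ds=\Bigl(2t+ct_1+ct\,\frac{\partial t_1}{\partial t}\Bigr)dx\wedge dt.$$
Here $v(2/c)>0$ and $\partial t_1/\partial t\equiv0\bmod\pi$. Hence $c^{-1}dx\wedge ds/s$ reduces to $dx\wedge dt$ on $\cA_k$.

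Let $\omega$ be an invariant generator of $\Omega^2_{\cA/R}$. The vertical form $\eta=cg\omega$ is then $dx\wedge ds/s$ times a unit whose residue lies in $k(E_0)$. By Lemma \ref{bad}, $X$ does not have potentially good reduction.
\end{proof}

\section{Case II: Canonical bundle of order four}
Throughout this section, until the final deduction, $p=2$, $n=4$ and $G=G^0$. We may take $F$ to be the curve $y^2=x^3+x$. We show that the answer depends only on whether $\cE_k$ is ordinary.

We use one more part of the classification \cite[Propositions 6 and 7]{BM3}. Let $X_0=(E_0\times C)/\Gamma$ be as in Section 2, with $p=2$ and $\Gamma$ infinitesimal and unipotent. Then $C$ is cuspidal. In a suitable coordinate $t$ on its smooth locus $\mathbb{A}^1$, and for some $b\in k$, the action is one of
\begin{align}
t&\mapsto t+a(bt^2+t^4),&a^2&=0,&|\Gamma|&=2,\label{alpha}\\
t&\mapsto t+a+a^2(bt^2+t^4),&a^4&=0,&|\Gamma|&=4.\label{M}
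\end{align}
Let $i(X_0)$ be the order of the finite group scheme $\Pic^\tau_{X_0}/f_0^*\Pic^0_{E_0/\Gamma}$, where $\Pic^\tau$ parametrizes numerically trivial line bundles.

\begin{lemma}\label{index}
In both cases, $|\Gamma|\cdot i(X_0)\ge8$.
\end{lemma}
\begin{proof}
In case \eqref{alpha}, the fixed scheme $Z\subset\mathbb{A}^1$ has length $4$. It parametrizes the sections $(E_0\times\{t\})/\Gamma$ of $f_0$. Subtracting the section with $t=0$ gives a morphism $Z\to\Pic^\tau_{X_0}$. Its composite with the restriction map to $\Pic^0_C=\Ga$ is a closed immersion. Restriction to $C$ kills $f_0^*\Pic^0_{E_0/\Gamma}$, so $i(X_0)\ge4$.

In case \eqref{M}, the line bundle $R^1f_{0*}\cO_{X_0}$ is associated with a character of $\Gamma$, so it is trivial. Hence $h^1(\cO_{X_0})=2$. The Picard scheme is therefore not reduced, and $i(X_0)\ge2$.
\end{proof}

\begin{theorem}\label{orderfour}
Under the assumptions of this section, $X$ has potentially good reduction if and only if $\cE_k$ is ordinary.
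\end{theorem}
\begin{proof}
Suppose that $\cE_k$ is ordinary. Then $G$ is cyclic, and its closure in $\cE$ is $\mu_4$. We may assume that it acts on $F$ by $(x,y)\mapsto(a^2x,a^3y)$. The same formula defines an action on the cubic $\cC:y^2=x^3+x$ over $R$. Put $\cX=(\cE\times\cC)/\mu_4$.

Locally on $\cB$, the torsor $\cE\to\cB$ is obtained by extracting a fourth root of a unit $\varphi$. Replacing $\varphi$ by its inverse if necessary, $\cX$ is the Weierstrass fibration $y^2=x^3+\varphi x$. Since $\cE_k$ is smooth, $d\varphi$ has no zeros on $\cB_k$. A singular point of $\cX_k$ would satisfy $x\,d\varphi=0$ and $x^2+\varphi=0$, which is impossible. So $\cX$ is smooth.

Now suppose that $\cE_k$ is supersingular and that $X$ has a smooth proper model $\cX$. Write $X_0=\cX_k=(E_0\times C)/\Gamma$. As $X_0$ dominates $\cB_k$, the curve $E_0$ is supersingular. We compare the Picard schemes of the two fibers.

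Choose a section of $\cX$ which lies on a free $E$-orbit and reduces to a general point of $X_0$. The orbit map $E\to X$ becomes a morphism to $\cX$ after blowing up closed points of $\cE$. The orbit specializes to an effective cycle of square zero, so all components of this cycle lie on the same boundary ray of the cone of curves. One component dominates $\cB_k$, so this is the ray of $[E_0]$. The fibers of $g_0$ contain no rational curves, so all exceptional curves are contracted. We thus obtain a morphism $\cE\to\cX$. It maps $\cE_k$ onto a general fiber of $g_0$, with some degree $m$.

Next, $\Pic^\tau_{\cX/R}$ is proper over $R$. It is also flat, by the count of equations used for Enriques surfaces in \cite{EHS}. Indeed, its completed local ring at a $k$-point is the quotient of a power series ring over $R$ in $h^1(\cO_{X_0})$ variables by $h^2(\cO_{X_0})=h^1(\cO_{X_0})-1$ equations. Modulo $\pi$ it has dimension one. Hence these equations and $\pi$ form a regular sequence.

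The pullback $\Pic^\tau_{\cX/R}\to\Pic^0_{\cE/R}$ is surjective with finite kernel on each fiber. By the fiberwise criterion, its kernel is finite and flat over $R$. On the geometric generic fiber, this kernel is the character group of $\pi_1(X_{\overline K})/\pi_1(E_{\overline K})$. That quotient is the orbifold fundamental group of $F/G$, which is a projective line with points of orders $2,4,4$. Its abelianization has order $8$. On the special fiber, the pullback restricts to an isogeny of degree $m|\Gamma|$ on $f_0^*\Pic^0_{E_0/\Gamma}$. Therefore
$$8=m\cdot|\Gamma|\cdot i(X_0).$$

In particular, $|\Gamma|$ is a power of $2$. Since $E_0$ is supersingular, $\Gamma$ is infinitesimal and unipotent. Lemma \ref{index} gives $m=1$.

The fibration $X\to F/G$ has a fiber of multiplicity $4$. Its support specializes to an effective cycle $\Delta$ with $4[\Delta]=[E_0]$. Thus $\Delta\cdot C=|\Gamma|/4$, which excludes \eqref{alpha}. In case \eqref{M}, it shows that $\Delta$ is a section of $f_0$ and an $E_0$-orbit. Then $\Delta\cap C$ is a smooth point of $C$ fixed by $\Gamma$. The action \eqref{M} has no such point, a contradiction.
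\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (i) is necessary by \cite{ST} and Lemma \ref{tate}, so assume that it holds. By Lemma \ref{etale}, it suffices to examine $X'=(E\times F)/G^0$. Let $n'$ be the order of its canonical bundle, which is a power of $p$ dividing $n$.

If $n'=1$, then $\delta=0$ by \eqref{delta}, so (ii) and (iii) hold. In this case $X'$ is an abelian surface with potentially good reduction. If $n'>1$, then $X'$ is bielliptic, with the same $F$ and the same $\delta$ as $X$. For $p=3$, Theorem \ref{orderp} finishes the proof.

Let $p=2$ and $n'=2$. By Theorem \ref{orderp}, the criterion for $X'$ is $v(j(F))\ge8\delta$. For $n=2$ this is (ii). For $n=6$ it always holds, since $j(F)=0$. For $n=4$, the $2$-group $G$ differs from $G^0$, so $\cE_k$ is ordinary and $\delta=1$. Then the criterion fails because $v(1728)=6$, and (iii) fails too.

Finally, let $p=2$ and $n'=4$. If $\cE_k$ is ordinary, then $\delta=2$. If $\cE_k$ is supersingular, then $\widetilde B\to B$ and its dual both have inseparable reduction, so $0<\delta<2$. Thus Theorem \ref{orderfour} gives exactly (iii).
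\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite{ST}, the condition on inertia is equivalent to (i). This proves the first assertion. For the second, let $E$ have supersingular reduction, so that $0<\delta<v(n)$. If $n=4$, then (iii) fails. If $n=2$, take $F$ with good ordinary reduction. Then $v(j(F))=0$ and (ii) fails. In both cases (i) holds, and both values of $|G_0|$ are possible.
\end{proof}

\end{document}
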